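# Distribution-free multiple testing against a shared control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many experiments compare a large number of groups with one control sample and apply the Benjamini–Hochberg (BH) procedure to one-sided two-sample p-values. This is known to control the false discovery rate (FDR) for Gaussian data, for groups of size one, and for tests that use a single order statistic of each group. We study the problem for arbitrary distributions and efficient tests. First, we prove that BH controls the FDR at all sample sizes when the tests are rank tests with random scores drawn from a log-concave law. We deduce a uniform asymptotic guarantee for the ordinary Wilcoxon test without ties. Second, we show that Gaussian scores make the procedure asymptotically at least as powerful as BH with Student tests under location shifts. Third, we show that the two standard exact tests admit no such guarantee. With the permutation t-test, or the Wilcoxon test with mid-ranks, the worst-case FDR of BH equals 1 at every nominal level. This happens with i.i.d. observations and arbitrarily large samples.

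## 1 Introduction

### 1.1 Background and motivating examples

Comparing several treatments with a common control is one of the oldest multiple testing problems (Dunnett, 1955; Steel, 1959). It now occurs on a large scale:

- *Perturbation screens:* many groups of perturbed cells are compared with one pool of unperturbed cells.
- *Multi-arm experiments:* several drugs, or several versions of a product, are compared with one reference arm.

Such data are often skewed or heavily tied. A natural analysis therefore computes a permutation or rank p-value for each group and applies the procedure of Benjamini and Hochberg (1995).

Each p-value is valid, but they all depend on the same control. An unusually low control makes all of them small, so the dependence looks positive. For one-sided Gaussian tests this intuition is correct, and BH controls the FDR (Benjamini and Yekutieli, 2001).

Mary and Roquain (2021) showed that no distributional assumption is needed when each group has one observation. They treat the control as a *null training sample*. Null observations are exchangeable with it, so their positions in the pooled ordering have a known law, and this yields finite-sample FDR control. They also observed that an artificial sample drawn by the user can restore a guarantee that BH would otherwise lack.

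We use the same exchangeability, and an artificial sample of a different kind, to answer the following questions for groups of any size.

1. Can BH have a finite-sample, distribution-free guarantee with tests as efficient as the t-test?
2. Does BH control the FDR with the usual permutation tests?

To our knowledge, both were open.

### 1.2 Contributions

First, we answer the first question positively. Replace the pooled observations by the order statistics of an artificial sample from a log-concave law, as in Bell and Doksum (1965), and compare the two means. Then BH has FDR at most $\alpha m_0/m$ for all sample sizes, where $m_0$ of the $m$ hypotheses are null (Theorem 3.1). A coupling transfers this bound, up to a factor $1+o(1)$, to the ordinary Wilcoxon test without ties (Theorem 3.2).

Second, the guarantee has no asymptotic cost under location shifts. With Gaussian scores, the limiting power is at least that of BH with Student tests (Proposition 4.1).

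Third, we answer the second question negatively. For the permutation t-test and the mid-rank Wilcoxon test, the FDR can be arbitrarily close to 1 at any level $\alpha$ (Theorem 5.1).

| Test used in BH | FDR |
|---|---|
| Rank test with log-concave random scores | At most $\alpha m_0/m$, for all sizes |
| Wilcoxon test without ties | At most $(1+o(1))\alpha m_0/m$, in large samples |
| Wilcoxon test with mid-ranks | Supremum 1, even in large samples |
| Permutation t-test | Supremum 1, even in large samples |

### 1.3 Related works

**Groups of size one.** In this case the permutation p-values are the empirical, or conformal, p-values. FDR control was proved by Weinstein et al. (2017), Mary and Roquain (2021) and Bates et al. (2023).

**Larger groups.** The closest work is Lee et al. (2025). They compare one fixed order statistic of each group with the control, and prove positive regression dependence and hence FDR control. For Gaussian shifts, a single quantile has efficiency at most $2/\pi$ relative to the t-test. Our results remove this loss and show that their conclusion does not extend to the standard permutation tests.

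**Other failures of BH.** Dobriban (2026) and Lei (2026) show that BH can fail for correlated two-sided Gaussian tests. Lim (2026) gives counterexamples for weighted conformal p-values. Barber and Samworth (2025) find a bounded inflation for compound p-values, which arise when permutation distributions are pooled across independent trials. Our counterexample uses one-sided, individually valid tests and identically distributed observations.

**General remedies.** The correction of Benjamini and Yekutieli (2001) is valid here, but divides the level by about $\log m$. One can also cut the control into artificial groups and use their statistics as a null training sample. This multiplies the control size required by Mary and Roquain (2021) by the group size. Finally, conditional calibration (Fithian and Lei, 2022) applies in principle. It replaces BH by a different procedure, in which all p-values are recomputed under resampling for each hypothesis.

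**Borrowed tools.** The random-score tests are due to Bell and Doksum (1965). Our analysis of their joint behaviour uses a theorem of Efron (1965) and the telescoping argument of Benjamini and Yekutieli (2001).

### 1.4 Organization of the paper

Section 2 introduces the model and the procedures. Sections 3 and 4 give the FDR and power results, and Section 5 gives the negative result. Section 6 discusses what remains open. The proofs are in Appendices A to C.

## 2 Preliminaries

### 2.1 Setting

We observe a real control sample $Y=(Y_1,\dots,Y_n)$ and $m$ groups $X_j=(X_{j1},\dots,X_{jr_j})$. Put $N_j=n+r_j$ and $\tau_j=nr_j/N_j$. The basic model is:

**(Indep)** All observations are independent, with $Y_i\sim P_0$ and $X_{jk}\sim P_j$.

The $j$-th null hypothesis states that $P_j$ is stochastically smaller than or equal to $P_0$. We write $\mathcal H_0$ for the set of true nulls, $m_0=|\mathcal H_0|$ and $m_1=m-m_0$.

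The FDR bounds need only the following weaker condition.

**(Exch)** For each $j\in\mathcal H_0$ there is, possibly on a larger probability space, a vector $\tilde X_j\ge X_j$ (coordinatewise) such that $(Y,\tilde X_j)$ is exchangeable conditionally on $(X_l)_{l\ne j}$.

Quantile coupling shows that (Indep) implies (Exch). The condition also holds in a completely randomized experiment on a fixed population, if a null treatment increases no unit's outcome. There, $\tilde X_j$ lists the outcomes that the units of arm $j$ would have had under control.

### 2.2 Procedures, criteria and p-values

For a rejection set $R$, the false and true discovery rates are
$$
\mathrm{FDR}(R)=\mathbb E\,\frac{|R\cap\mathcal H_0|}{1\vee|R|},\qquad
\mathrm{TDR}(R)=\mathbb E\,\frac{|R\setminus\mathcal H_0|}{1\vee m_1}.
$$

**Permutation p-values.** Pool $Y$ with $X_j$ and give each pooled observation a score. The permutation p-value is the proportion of subsets of size $r_j$ whose total score is at least that of $X_j$.

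- Using the values as scores gives the test of Pitman (1937), which is the permutation t-test.
- Using mid-ranks gives the exact Wilcoxon test. The mid-rank of an observation is the average rank of the observations tied with it.

For $r_j=1$, both give the p-values of Mary and Roquain (2021).

**Breaking ties.** Attach an independent uniform mark to every observation, once for the whole data set, and order tied observations by their marks. This has no effect when there are no ties.

**Random-score p-values.** Fix a law $G$ with a density on $\mathbb R$. For each $j$, independently of everything else:

1. Draw $N_j$ i.i.d. variables from $G$ and sort them as $\xi_{(1)}<\dots<\xi_{(N_j)}$.
2. After breaking ties, give the score $\xi_{(i)}$ to the $i$-th smallest observation of $(Y,X_j)$.
3. Let $T_j$ be the mean score of $X_j$ minus the mean score of $Y$.
4. Put $p_j=\bar G_j(T_j)$, where $\bar G_j$ is the upper-tail function of the difference between the means of two independent $G$-samples of sizes $r_j$ and $n$.

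We write $\Phi$ for the standard normal distribution function and $\bar\Phi=1-\Phi$. For $G=\mathcal N(0,1)$, step 4 reads $p_j=\bar\Phi(\sqrt{\tau_j}\,T_j)$.

### 2.3 BH procedures

Fix $\alpha\in(0,1)$. The BH procedure rejects the hypotheses with $p_j\le\alpha\hat k/m$, where $\hat k$ is the largest $k\ge0$ such that at least $k$ p-values are at most $\alpha k/m$.

**Definition 2.1.** We denote this procedure by

- $\mathrm{BH}^G_\alpha$ when it uses random-score p-values with law $G$;
- $\mathrm{BH}^W_\alpha$ when it uses exact Wilcoxon p-values after breaking ties;
- $\mathrm{BH}^{\rm mid}_\alpha$ when it uses exact Wilcoxon p-values with mid-ranks;
- $\mathrm{BH}^{\rm mean}_\alpha$ when it uses permutation t-test p-values.

## 3 FDR control

**Theorem 3.1.** *Let $G$ have a log-concave density. For all $n,m,r_1,\dots,r_m\ge1$, all $\alpha\in(0,1)$ and every distribution satisfying* (Exch),
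$$
\mathrm{FDR}(\mathrm{BH}^G_\alpha)\le\alpha m_0/m .
$$

The proof is in Appendix A.2. Under the null, exchangeability makes the assigned scores i.i.d. with law $G$, whatever the data distribution. Log-concavity then shows that a larger $T_j$ makes the *entire* control sample stochastically lower. This is the monotonicity that BH needs.

Gaussian, uniform and exponential laws $G$ give versions of the normal-scores, Wilcoxon and Savage tests. The added noise is small. For uniform $G$ and exchangeable data, the conditional mean of $T_j$ given the ranks is an affine function of the Wilcoxon statistic. The squared correlation between the two is $N_j/(N_j+1)$.

This closeness gives a guarantee for the ordinary test.

**Theorem 3.2.** *Fix $\alpha\in(0,1)$. Suppose that $\tau_{\min}=\min_j\tau_j\to\infty$ and $\log m=o(\tau_{\min}^{1/3})$. Then, uniformly over all distributions satisfying* (Exch),
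$$
\mathrm{FDR}(\mathrm{BH}^W_\alpha)\le(1+o(1))\,\alpha m_0/m .
$$

Theorem 3.2 is proved in Appendix A.3. It places no restriction on the non-null groups or on the ratios $r_j/n$, so the p-values may remain strongly correlated.

**Remark 3.3.** To detect effects of both signs, run $\mathrm{BH}^G_{\alpha/2}$ on the data and on their negatives. The proportion of false directional claims is at most the sum of the two false discovery proportions. Under (Indep), its expectation is therefore at most $\alpha$.

## 4 Power result

Assume (Indep), with $m$ fixed and $r_j=r$ for all $j$. Let $r,n\to\infty$ with $r/(n+r)\to\rho\in[0,1)$, and write $\tau$ for the common value of $\tau_j$.

Let $P_0$ have distribution function $F$, variance $\sigma^2<\infty$, and a positive, continuously differentiable density $f$ with finite Fisher information. Let $P_j$ be $P_0$ shifted by $\sigma\theta_j/\sqrt\tau$, with $\theta_j\ge0$ fixed.

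Let $\zeta$ be a centered Gaussian vector with unit variances and common correlation $\rho$. Define $\Pi(\kappa)$ as the TDR of BH applied to $\bar\Phi(\kappa\theta_j+\zeta_j)$, $1\le j\le m$. Finally, put
$$
\kappa_f=-\sigma\int\Phi^{-1}(F(x))\,f'(x)\,dx .
$$

**Proposition 4.1.** *For $G=\mathcal N(0,1)$, the TDR of $\mathrm{BH}^G_\alpha$ tends to $\Pi(\kappa_f)$. The TDR of BH with one-sided two-sample Student tests tends to $\Pi(1)$. Moreover, $\Pi(\kappa_f)\ge\Pi(1)$.*

The proof, in Appendix B, combines classical efficiency theory with the monotonicity of BH.

For Gaussian data, $\kappa_f=1$. In contrast, the best single-quantile test has drift factor $\sqrt{2/\pi}$, so it needs about 57% more observations in every arm.

## 5 Negative result

We now show that the two usual tests cannot replace the random-score tests in Theorem 3.1.

**Theorem 5.1.** *Let $\alpha,\varepsilon\in(0,1)$. There are integers $K,r_*,m_*$ with the following property. For all $m\ge m_*$ and $r\ge r_*$, take $r_1=\dots=r_m=r$ and $n=Kr$. Then there is a finitely supported law $P_0$ on $[0,1]$ such that, when all observations are i.i.d. with law $P_0$,*
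$$
\mathrm{FDR}(\mathrm{BH}^{\rm mean}_\alpha)\ge1-\varepsilon
\qquad\text{and}\qquad
\mathrm{FDR}(\mathrm{BH}^{\rm mid}_\alpha)\ge1-\varepsilon .
$$
*For the first inequality, $P_0$ can instead be chosen with a bounded density.*

The proof is in Appendix C. The law $P_0$ has a large atom at zero and rare positive values at several scales. At each scale, the control has a small chance of containing unusually few large values. The scales are nearly independent, so at least one of them is deficient with high probability. The groups whose significance depends on that scale then form a self-sustaining BH rejection set.

Since all hypotheses are null, the theorem also shows that Simes' global test can have size arbitrarily close to 1. The number $m_*$ does not depend on $r$, so Theorems 3.2 and 5.1 give the following contrast.

**Corollary 5.2.** *Take $K,m_*$ as in Theorem 5.1, fix $m\ge m_*$, and let $r\to\infty$ with $n=Kr$. With suprema taken over* (Indep),
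$$
\limsup_{r\to\infty}\ \sup\ \mathrm{FDR}(\mathrm{BH}^W_\alpha)\le\alpha,
\qquad
\liminf_{r\to\infty}\ \sup\ \mathrm{FDR}(\mathrm{BH}^{\rm mid}_\alpha)\ge1-\varepsilon .
$$

**Remark 5.3.** The failure occurs despite positive dependence. The permutation t-test p-value is the proportion of pairs $(A,B)$ with $|A|=|B|$ and $\sum_{i\in B}Y_i\ge\sum_{k\in A}X_{jk}$. It is nondecreasing in $Y$ and nonincreasing in $X_j$. Under (Indep), these p-values are therefore associated (Esary et al., 1967).

## 6 Conclusion and discussion

### 6.1 Summary

With a shared control, the validity of BH depends on the test, even when all tests are one-sided and individually valid. The permutation t-test and the mid-rank Wilcoxon test have worst-case FDR equal to 1. Log-concave random scores give control at every sample size, and Gaussian scores lose no limiting power under location shifts.

### 6.2 Future work

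We have not determined whether the ordinary Wilcoxon test without ties gives exact control at every sample size. Theorem 3.2 is only asymptotic.

The constants $K$ and $m_*$ in Theorem 5.1 are extremely large. The theorem rules out a general guarantee, but does not predict a large inflation in a typical experiment. The worst case for balanced designs remains open.

Finally, breaking ties at random loses information when most observations are tied, a case not covered by Proposition 4.1. It would be useful to have a test that is efficient for such data and for which BH remains valid.

## Appendix A: Proofs for Section 3

Throughout this appendix, observations carry their marks and are ordered accordingly. The vector $\tilde X_j$ carries the marks of $X_j$.

### A.1 A conditional inequality

We use the following theorem of Efron (1965). If $V_1,\dots,V_N$ are independent with log-concave densities, and $\psi$ is bounded and nondecreasing in each coordinate, then $\mathbb E[\psi(V)\mid\sum_iV_i=t]$ is nondecreasing in $t$.

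**Lemma A.1.** *Assume* (Exch), *let $G$ have a log-concave density, and fix $j\in\mathcal H_0$. Let $\tilde p$ be the random-score p-value computed from $(Y,\tilde X_j)$. Let $Q\in\{1,\dots,m\}$ be a function of the order statistics of $Y$, the other groups and their artificial samples. Suppose that $Q$ is nonincreasing in each order statistic of $Y$. Then, for every $c>0$,*
$$
\mathbb E\left[\frac{\mathbf 1\{\tilde p\le cQ\}}{Q}\right]\le c .
$$

*Proof.* Write $r=r_j$ and $N=N_j$. Condition on the other groups, their artificial samples, and the order statistics $z_1<\dots<z_N$ of $(Y,\tilde X_j)$. All probabilities below are conditional on these variables.

By (Exch), the ranks of $(Y,\tilde X_j)$ form a uniform permutation, independent of the artificial sample of group $j$. Sorting an i.i.d. sample and permuting it uniformly restores its law. Hence the assigned scores $\xi^Y_1,\dots,\xi^Y_n,\xi^X_1,\dots,\xi^X_r$ are i.i.d. with law $G$. In particular, $\tilde p$ is uniform.

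Scores and observations are in the same order. The $k$-th smallest control observation is therefore $z_{i(k)}$, where
$$
i(k)=k+\#\{a:\xi^X_a<\xi^Y_{(k)}\}.
$$
This index is nonincreasing in $\xi^X$ and nondecreasing in $\xi^Y$. It follows that $Q$ is a nondecreasing function of
$$
V=(\xi^X_1/r,\dots,\xi^X_r/r,\,-\xi^Y_1/n,\dots,-\xi^Y_n/n).
$$
The coordinates of $V$ are independent and log-concave, and their sum $T$ is the test statistic.

By Efron's theorem, $\mathbb P(Q\ge k\mid T=t)$ is nondecreasing in $t$. So is $\mathbb P(Q\ge k\mid T\ge t)$. Consequently,
$$
g_k(u)=\mathbb P(Q\ge k\mid\tilde p\le u)
$$
is nonincreasing in $u>0$. Using $\mathbb P(\tilde p\le ck)\le ck$, we obtain
$$
\begin{aligned}
\mathbb E\,\frac{\mathbf 1\{\tilde p\le cQ\}}{Q}
&\le c\sum_{k=1}^m\big[g_k(ck)-g_{k+1}(ck)\big]\\
&\le c\sum_{k=1}^m\big[g_k(ck)-g_{k+1}(c(k+1))\big]=c,
\end{aligned}
$$
since $g_1=1$ and $g_{m+1}=0$. Integrating over the conditioning variables completes the proof. ∎

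### A.2 Proof of Theorem 3.1

Let $Q_j\ge1$ be the number of BH rejections when $p_j$ is replaced by 0. Hypothesis $j$ is rejected if and only if $p_j\le\alpha Q_j/m$, and in that case there are exactly $Q_j$ rejections. Thus
$$
\mathrm{FDR}=\sum_{j\in\mathcal H_0}\mathbb E\,\frac{\mathbf 1\{p_j\le\alpha Q_j/m\}}{Q_j}. \tag{1}
$$

For a fixed artificial sample, $T_l$ is an increasing affine function of the total score of $X_l$. The pooled rank of the $k$-th smallest element of $X_l$ is $k$ plus the number of control observations below it. Hence $p_l$ is nonincreasing in $X_l$ and nondecreasing in the order statistics of $Y$.

This has two consequences. First, $p_j\ge\tilde p$, where $\tilde p$ is computed from $\tilde X_j$. Second, $Q_j$ satisfies the conditions of Lemma A.1, because it is a nonincreasing function of $(p_l)_{l\ne j}$.

By the lemma, each term in (1) is at most $\alpha/m$. ∎

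### A.3 Proof of Theorem 3.2

Formula (1) and the two monotonicity statements also hold for Wilcoxon p-values after ties are broken. Fix $j\in\mathcal H_0$ and drop the index $j$ from $r,N,\tau$. Replacing $X_j$ by $\tilde X_j$ can only increase the $j$-th term of (1), so we make this replacement.

Let $c_i=1-r/N$ if the $i$-th smallest pooled observation belongs to group $j$, and $c_i=-r/N$ otherwise. Then $\sum_ic_i=0$ and $\sum_ic_i^2=\tau$. With an artificial uniform sample on $[0,1]$, define
$$
W=\sum_{i=1}^Nc_i\frac{i}{N+1},\qquad
T=\sum_{i=1}^Nc_i\xi_{(i)},\qquad
s^2=\operatorname{Var}T=\frac{\tau}{12}.
$$
The Wilcoxon p-value $p^W$ is the null upper tail of $W$. The random-score p-value is $\tilde p=H(T/s)$, where $H(x)=\mathbb P(T>sx)$.

Fix $\varepsilon\in(0,1)$ with $(1+\varepsilon)\alpha<1$, and put
$$
u=\log\frac{4m}{\alpha\varepsilon},\qquad \delta=\frac{11u}{\sqrt N}.
$$
By assumption, $u=o(\tau^{1/3})$. Since $N\ge4\tau$, this gives $\delta\sqrt u\to0$.

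**Step 1: the two statistics are close.** Let $D=\max_i|\xi_{(i)}-i/(N+1)|$. Massart's (1990) inequality states that the Kolmogorov distance of an $N$-sample to its distribution function exceeds $y$ with probability at most $2e^{-2Ny^2}$. Hence, with probability at least $1-2e^{-u}$,
$$
D\le\sqrt{u/(2N)}+1/N\le\sqrt{2u/N}.
$$

Given the artificial sample, $T-W$ is, up to sign, a centered sum of $\min(r,n)\le2\tau$ draws without replacement from numbers in $[-D,D]$. Hoeffding's (1963) inequality gives
$$
\mathbb P(|T-W|>y\mid\xi)\le2\exp\{-y^2/(4\tau D^2)\}.
$$
Taking $y=3u\sqrt{\tau/N}\le s\delta$, we obtain
$$
\mathbb P(|T-W|>s\delta)\le4e^{-u}=\varepsilon\alpha/m. \tag{2}
$$

**Step 2: a small shift changes the tail little.** We use Cramér's theorem in the form of Feller (1943). For a sum $T$ of independent centered variables bounded by 1, with total variance $s^2\to\infty$, one has $\mathbb P(T>sx)/\bar\Phi(x)\to1$ uniformly for $0\le x=o(s^{1/3})$.

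Our $T$ has the law of such a sum. Together with the central limit theorem, this gives $H(x)/\bar\Phi(x)\to1$ uniformly for $x\le\sqrt{6u}$.

For $v\in[\alpha/m,(1+\varepsilon)\alpha]$, let $x_v$ be the solution of $H(x_v)=v$. Hoeffding's bound $H(x)\le e^{-x^2/6}$ for $x\ge 0$ gives $x_v\le\sqrt{6u}$. Also,
$$
\bar\Phi(x-2\delta)\le\bar\Phi(x)\,e^{2\delta(1+\max(x,0))}.
$$
Since $\delta\sqrt u\to0$, we eventually have $H(x_v-2\delta)\le(1+\varepsilon)v$ for all such $v$. By monotonicity,
$$
H(x)\le v\quad\Longrightarrow\quad H(x-2\delta)\le(1+\varepsilon)v. \tag{3}
$$

**Step 3: comparison of the p-values.** By (2), $\mathbb P(W\ge w)\ge H(w/s+\delta)-\varepsilon\alpha/m$ for every $w$. So if $p^W\le t$ with $t\in[\alpha/m,\alpha]$, then $H(W/s+\delta)\le(1+\varepsilon)t$.

If in addition $|T-W|\le s\delta$, then (3) gives
$$
\tilde p\le H(W/s-\delta)\le(1+\varepsilon)^2t .
$$
Take $t=\alpha Q_j/m$. By Lemma A.1 and (2), the $j$-th term of (1) is at most $\{(1+\varepsilon)^2+\varepsilon\}\alpha/m$.

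All estimates are uniform in $j$ and in the data distribution. Summing over $j\in\mathcal H_0$ and letting $\varepsilon\to0$ proves the theorem. ∎

## Appendix B: Proof of Proposition 4.1

First suppose that all $\theta_j$ are zero. Put $N=n+r$, $\psi=\Phi^{-1}\circ F$, $Z_j=\sqrt\tau\,T_j$ and
$$
Z_j^*=\sqrt\tau\Big(\frac1r\sum_k\psi(X_{jk})-\frac1n\sum_i\psi(Y_i)\Big).
$$

Let $\xi^*_{(i)}$ be the sorted values of $\psi$ on the $j$-th pooled sample. These are standard normal order statistics, independent of the ranks. With $c_i$ as in Appendix A.3,
$$
Z_j-Z_j^*=\tau^{-1/2}\sum_ic_i(\xi_{(i)}-\xi^*_{(i)}).
$$
The variance formula for sampling without replacement gives
$$
\mathbb E\big[(Z_j-Z_j^*)^2\mid\xi,\xi^*\big]\le\frac1{N-1}\sum_i(\xi_{(i)}-\xi_{(i)}^*)^2 .
$$
The right side tends to zero in probability, because both empirical quantile functions converge to $\Phi^{-1}$ in $L^2$. Thus $Z_j-Z_j^*\to0$ in probability.

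The vector $Z^*$ is Gaussian, with unit variances and correlations $\tau/n\to\rho$.

The location model is locally asymptotically normal. The linear term of the log likelihood ratio of the shifted model is
$$
-\sum_j\frac{\sigma\theta_j}{\sqrt\tau}\sum_k\frac{f'}{f}(X_{jk}),
$$
and its covariance with $Z_j^*$ is $\kappa_f\theta_j$. By contiguity and Le Cam's third lemma (van der Vaart, 1998, Chapters 6 and 7), $Z$ converges in law to $\kappa_f\theta+\zeta$ under the shifts.

For the Student statistics, replace $\psi(x)$ by $x/\sigma$. The pooled variance estimates are consistent and $-\int xf'(x)\,dx=1$, so the limit is $\theta+\zeta$.

The BH rejection set is locally constant outside finitely many hyperplanes, which have probability zero under both limits. This proves the two convergence statements.

The number $\kappa_f^2$ is the Pitman efficiency of the normal-scores test relative to the t-test, and $\kappa_f\ge1$ by Chernoff and Savage (1958). Lowering p-values can only enlarge the BH rejection set. Since $\theta_j\ge0$, it follows that $\Pi(\kappa_f)\ge\Pi(1)$. ∎

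## Appendix C: Proof of Theorem 5.1

**Step 1: the distribution.** Put $z=1+\log(8/\alpha)$ and choose $L$ with $\Phi(z)^L<\varepsilon/4$. For an integer $\ell_1\ge5$, to be fixed below, define
$$
\ell_{k+1}=\ell_k^2,\qquad K=(3\ell_L^2)^{\ell_L+1},\qquad r_*=\ell_L+1 .
$$
Let $r\ge r_*$, $n=Kr$ and $N=n+r$. For $1\le k\le L+1$, put
$$
\eta_k=(2\ell_L)^{k-L-1},\qquad v_k=1-\eta_k .
$$
Then $v_1>\dots>v_L>v_{L+1}=0$. Let $P_0$ be the law on these points with
$$
P_0([v_k,1])=\ell_k^2/n,\qquad1\le k\le L .
$$

**Step 2: the control is deficient at some scale.** Let $S_k=\#\{i:Y_i\ge v_k\}$, so that $S_{L+1}=n$.

The vector $((S_k-\ell_k^2)/\ell_k)_{k\le L}$ is a sum of independent centered vectors whose coordinates are bounded by $1/\ell_1$. For $k\le k'$, its covariances are
$$
\frac{\ell_k}{\ell_{k'}}\Big(1-\frac{\ell_{k'}^2}{n}\Big).
$$
As $\ell_1\to\infty$, it therefore converges in law to a standard Gaussian vector in $\mathbb R^L$, uniformly in $r\ge r_*$.

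We can thus fix $\ell_1$ so that, for every $r\ge r_*$, the following event $\Omega$ has probability at least $1-\varepsilon/2$:
$$
\ell_k^2/2\le S_k\le2\ell_k^2\ \text{ for all }k\le L,
\qquad
S_k\le\ell_k^2-z\ell_k\ \text{ for some }k\le L .
$$
Condition on a control sample in $\Omega$. Let $k$ be the first index satisfying the last inequality, and write $\ell=\ell_k$.

**Step 3: a class of groups.** Call a group *selected* if it has exactly $\ell$ nonzero observations and all of them are at least $v_k$. Given the control, the groups are selected independently, with probability
$$
\pi=\binom r\ell\Big(\frac{\ell^2}{n}\Big)^\ell\Big(1-\frac{\ell_L^2}{n}\Big)^{r-\ell}
\ \ge\ \frac12\binom r\ell\Big(\frac{\ell^2}{n}\Big)^\ell
\ \ge\ \frac12K^{-\ell_L}. \tag{4}
$$
Here we used $r\ell_L^2/n\le1/2$ and $\binom r\ell\ge(r/\ell)^\ell$.

**Step 4: subsets that cannot beat a selected group.** Pool a selected group with the control. Consider a subset $A$ of size $r$ that has at most $\ell$ nonzero values and fewer than $\ell$ values at least $v_k$. Its $r-\ell$ smallest values are zero, and at least one of its other $\ell$ values is at most $v_{k+1}$. We claim that $A$ has a strictly smaller total score than the group, for both tests.

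For the permutation t-test, the sum over $A$ is at most $\ell-\eta_{k+1}$. The sum over the group is at least $\ell-\ell\eta_k\ge\ell-\eta_{k+1}/2$. This proves the claim for that test.

For the Wilcoxon test, define the *depth* of an observation as $N+1$ minus its mid-rank, and let $d_0$ be the depth of zero. Each nonzero observation of the group has depth at most $S_k+\ell\le\ell^2$. The total depth of the group is thus at most $(r-\ell)d_0+\ell^3$.

Any value at most $v_{k+1}$ has depth greater than $S_{k+1}/2$. On $\Omega$ we have $S_{k+1}/2\ge\ell^4/4>\ell^3$. This also holds for $k=L$, because $n\ge\ell_L^4$. The total depth of $A$ therefore exceeds that of the group, which proves the claim for this test too.

**Step 5: the p-value of a selected group.** By Step 4, a subset counted in either p-value contains one of the following:

- $\ell$ of the $S_k+\ell$ pooled values that are at least $v_k$;
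- $\ell+1$ of the $S_L+\ell$ nonzero pooled values.

Write $(r)_i=r(r-1)\cdots(r-i+1)$. A uniform subset of size $r$ contains $i\le r$ specified elements with probability $(r)_i/(N)_i\le(r)_i/n^i$. A union bound gives
$$
p\le\frac{(r)_\ell}{n^\ell}\left[\binom{S_k+\ell}{\ell}+\frac1K\binom{S_L+\ell}{\ell+1}\right].
$$
The second term in brackets is at most 1, since $S_L+\ell\le3\ell_L^2$. It is therefore at most the first term. Using (4) and $S_k+\ell\le\ell^2-(z-1)\ell$, we obtain
$$
p\le2\binom r\ell\Big(\frac{S_k+\ell}{n}\Big)^\ell
\le4\pi\Big(1-\frac{z-1}{\ell}\Big)^\ell
\le4\pi e^{1-z}=\frac{\alpha\pi}{2}.
$$

**Step 6: BH rejects.** Given the control, the number $M$ of selected groups is binomial with parameters $m$ and $\pi$. Take $m_*=\lceil16K^{\ell_L}/\varepsilon\rceil$. For $m\ge m_*$, Chebyshev's inequality and (4) give
$$
\mathbb P(M<m\pi/2\mid Y)\le\frac4{m\pi}\le\frac\varepsilon2 .
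$$
When $M\ge m\pi/2$, there are $M\ge1$ p-values at most $\alpha\pi/2\le\alpha M/m$, so BH makes a rejection. All hypotheses are null, so the FDR equals the probability of a rejection. For both tests this is at least $(1-\varepsilon/2)^2\ge1-\varepsilon$.

**Step 7: continuous data.** Add independent uniform noise on $[0,\eta_1/r]$ to every observation, and keep defining $S_k$ and selection from the unperturbed values. The sum over any subset of size $r$ increases by at most $\eta_1$. This is smaller than the gap $\eta_{k+1}/2$ in Step 4. The argument for the permutation t-test is therefore unchanged, and the perturbed law has a bounded density. ∎
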